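\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bh}{\widehat{\mathbf{B}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sp}{\mathcal{S}_{>0}(r,\bbR)}
\newcommand{\vecS}{\mathrm{vec}_{\mathcal S}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the asymptotic normality of the\\
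wavelet eigenvalue regression in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Abry,
Boniece, Didier and Wendt that the high-dimensional wavelet eigenvalue regression
is consistent and asymptotically Gaussian. The triangle inequality removes the
noise, and two Cholesky factorizations separate the scales. As a result, each of
the $r$ largest rescaled wavelet eigenvalues is, up to a negligible error, a
fixed and explicit function of an $r\times r$ random matrix. The delta method
completes the argument. No eigenvector is analyzed, and no earlier result on
wavelet random matrices is invoked. Simple and repeated scaling exponents are
treated together, and the limiting covariance is obtained explicitly.
\end{abstract}

\section{Introduction}

A \textit{wavelet random matrix} is the sample second moment matrix
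\begin{equation}\label{e:W}
\W(a(n)2^j)=\frac{1}{n_{a,j}}\sum_{k=1}^{n_{a,j}}D(a(n)2^j,k)D(a(n)2^j,k)^*,
\qquad n_{a,j}=\frac{n}{a(n)2^j},
\end{equation}
of the wavelet coefficients of a $p$-variate process $Y$. In \eqref{e:W}, $n$ is
the sample size, $a(n)2^j$ is a dyadic scale and $^*$ is the transpose. Suppose
\begin{equation}\label{e:Y}
Y(t)=PX(t)+Z(t),\qquad t\in\bbZ,
\end{equation}
where $X$ is a fractional process of fixed dimension $r$ with scaling exponents
$h_1\le\dots\le h_r$, $P$ is a $p\times r$ matrix, $Z$ is noise, and $p=p(n)$ may
diverge. The \textit{wavelet eigenvalue regression} estimates the exponents by
regressing on $j$ the logarithms of the $r$ largest eigenvalues of \eqref{e:W}.
Abry et al.\ (2021b) showed that it is consistent and that, under a simplicity
condition, it is asymptotically Gaussian at the rate $\sqrt{n/a(n)}$. In this
paper, we derive both statements from textbook linear algebra and the delta
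method.

The estimator goes back to Abry and Didier (2018a, 2018b), who worked in fixed
dimension. Its analysis is delicate because the eigenvalues diverge at different
rates. In high dimensions, the existing proof has three parts. The convergence of
the rescaled eigenvalues is obtained by a squeeze argument. Their fluctuations
around the eigenvalues of $\E\W(a(n)2^j)$ are obtained from Taylor expansions
containing potentially divergent terms. These two parts are the subject of Abry
et al.\ (2021a). The bias is then bounded in Abry et al.\ (2021b), by means of
rates of angular convergence for eigenvectors when the exponents are distinct,
and by a separate argument when they are all equal. The later work of Lucas et
al.\ (2023), on a bias-corrected estimator, adapts the proofs in Abry et al.\
(2021a).

We replace the three parts with the single expansion
\begin{equation}\label{e:intro}
\log\frac{\lambda_{p-r+q}\big(\W(a(n)2^j)\big)}{a(n)^{2h_q+1}}
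=\log f_q\big(\Bh_a(2^j)\big)+O_\bbP\big(a(n)^{-\varpi}\big),\qquad q=1,\dots,r
\end{equation}
(Proposition \ref{p:expansion}). In \eqref{e:intro}, $\Bh_a(2^j)$ is the
normalized $r\times r$ wavelet random matrix of $X$, which is asymptotically
Gaussian by assumption. The function $f_q$ does not depend on $n$, and the
remainder is of smaller order than the fluctuations. Thus, the only function that
needs to be differentiated is a fixed one. The key to \eqref{e:intro} is to work
with \textit{square roots} of eigenvalues. On that scale the noise causes a
bounded error, whatever the dimension, and the signal contributes the singular
values of a product of three $r\times r$ matrices. These are computed in one
line, namely \eqref{e:chain}.

The linear algebra involved has classical roots. The noise bound is Weyl's
inequality for singular values. The stability of singular values under
multiplication by a nearly orthogonal matrix is the starting point of relative
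perturbation theory (Ostrowski (1959), Eisenstat and Ipsen (1995)). Conjugating a
triangular matrix by a large diagonal power, so as to make it nearly diagonal, is
the device behind Wilkinson's (1965) convergence proof for the $LR$ and $QR$
algorithms. It is also known that the eigenvalues of graded matrices are governed
by successive Schur complements (Stewart and Zhang (1991); see also Barthelm\'e
and Usevich (2021), Chen and Kaul (2026)). Closest to our Lemma \ref{l:graded} is
the work of Usevich and Barthelm\'e (2024), who use regularized inverses to find
the leading terms for analytic families of matrices of the same shape. Here we
need real exponents and an error bound that is uniform in the inner matrix, and
we prove this directly. Our contribution is the reduction of the whole
statistical problem to this elementary estimate.

Section \ref{s:framework} contains the notation and the assumptions, Section
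\ref{s:main} the statements, and Section \ref{s:conclusion} some closing comments.
The proofs are given in the appendix. We do not revisit the estimator of $r$ or
the simulations in Abry et al.\ (2021b).

\section{Framework and notation}\label{s:framework}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\Sp$ for the set of
symmetric positive definite $r\times r$ matrices, and $\vecS S$ for the vector of
entries on and below the diagonal of a symmetric matrix $S$. Eigenvalues
$\lambda_i$ and singular values $\sigma_i$ are listed in nondecreasing order. For
a square matrix $F$, $\sigma_i(F)=\lambda_i(F^*F)^{1/2}=\sigma_i(F^*)$. Relations
involving $O_\bbP$ or $o_\bbP$ are asserted on events whose probability tends
to 1.

We need two standard results. The first is the Courant--Fischer formula for a
symmetric matrix $S$ (Horn and Johnson (2013), Theorem 4.2.6),
\begin{equation}\label{e:CF}
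\lambda_i(S)=\min_{\dim V=i}\ \max_{\bu\in V,\ \|\bu\|=1}\bu^*S\bu .
\end{equation}
It implies that $\lambda_i$ is continuous. Near a matrix for which $\lambda_i$ is
a simple eigenvalue, $\lambda_i$ is smooth, by the implicit function theorem
applied to the characteristic polynomial. The second is the Cholesky
factorization (Horn and Johnson (2013), Corollary 7.2.9), with the coordinates
taken in reverse order: every $B\in\Sp$ can be written uniquely as
\begin{equation}\label{e:chol}
B=U(B)U(B)^*,\qquad U(B)\text{ upper triangular with positive diagonal}.
\end{equation}
The map $B\mapsto U(B)$ is smooth, because the Cholesky recursion involves only
rational operations and square roots of positive numbers.

\subsection{Wavelet analysis}

Let $\phi$ and $\psi$ be the compactly supported scaling and wavelet functions of
an orthonormal multiresolution analysis, with $\psi$ bounded. For $j\in\bbN$ and
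$k\in\bbZ$, the wavelet coefficients of $Y$ are the finite sums
\begin{equation}\label{e:D}
D(2^j,k)=\sum_{\ell\in\bbZ}g_{j,k}(\ell)Y(\ell),\qquad
g_{j,k}(\ell)=2^{-j/2}\int_\bbR\phi(t-\ell)\psi(2^{-j}t-k)\,dt .
\end{equation}
Those of $X$ and $Z$ are denoted by $D_X$ and $D_Z$. Following Abry et al.\
(2021b), we disregard border effects and take the number of coefficients at scale
$a(n)2^j$ to be exactly $n_{a,j}$. The wavelet transform enters our proofs only
through its linearity,
\begin{equation}\label{e:linear}
D(2^j,k)=PD_X(2^j,k)+D_Z(2^j,k).
\end{equation}
For this reason, we omit the regularity conditions $(W1-W4)$ of that paper.

\subsection{Wavelet random matrices and assumptions}

Fix octaves $j_1<j_2$. In what follows, $j$ ranges over $j_1,\dots,j_2$, and
$a=a(n)$ is a dyadic sequence. In \eqref{e:Y}, $X$ and $Z$ are independent and
$P=P(n)$ is deterministic. Define $\W_X$, $\W_Z$ and $\W_{X,Z}$ as in
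\eqref{e:W}, with $D_XD_X^*$, $D_ZD_Z^*$ and $D_XD_Z^*$ in place of $DD^*$. The
scaling matrix of $X$ is
\[
H=P_H\diag(h_1,\dots,h_r)P_H^{-1},\qquad P_H\in GL(r,\bbR),\qquad
-\tfrac12<h_1\le\dots\le h_r<\infty .
\]
Put $\Lambda_a=\diag(a^{h_1+1/2},\dots,a^{h_r+1/2})$ and
\begin{equation}\label{e:Bhat}
\Bh_a(2^j)=\Lambda_a^{-1}P_H^{-1}\,\W_X(a2^j)\,(P_H^*)^{-1}\Lambda_a^{-1},
\qquad \B_a(2^j)=\E\Bh_a(2^j).
\end{equation}
The assumptions below are those of Abry et al.\ (2021b).

\medskip
\noindent{\sc Assumption $(A1)$}: The wavelet random matrices above are well
defined a.s.

\medskip
\noindent{\sc Assumption $(A2)$}: The norms $\|\E\W_Z(a2^j)\|$, $\|\W_Z(a2^j)\|$
and $\|a^{-H-(1/2)I}\W_{X,Z}(a2^j)\|$ are $O_\bbP(1)$.

\medskip
\noindent{\sc Assumption $(A3)$}: For some positive semidefinite $\Sigma_B$,
\begin{equation}\label{e:cltB}
\Big(\sqrt{n_{a,j}}\ \vecS\big(\Bh_a(2^j)-\B_a(2^j)\big)\Big)_{j=j_1,\dots,j_2}
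\stackrel{d}{\to}\mathcal N(0,\Sigma_B).
\end{equation}
Moreover, $\B_a(2^j)$ has a large scale limit $\B(2^j)\in\Sp$, and
$\|\B_a(2^j)-\B(2^j)\|=O(a^{-\beta})$ for some $\beta>0$.

\medskip
\noindent{\sc Assumption $(A4)$}: Let $\varpi>0$ be the smallest among $\beta$,
$h_1/2+1/4$ and the nonzero gaps $h_i-h_{i-1}$. Then $a\le n/2^{j_2}$ and
\begin{equation}\label{e:rates}
\frac an+\frac{n}{a^{2\varpi+1}}\to0,\qquad \frac{p\,a}{n}\to c\in[0,\infty).
\end{equation}

\medskip
\noindent{\sc Assumption $(A5)$}: In the $QR$ decomposition $P(n)P_H=Q(n)R(n)$,
where $Q(n)$ is $p\times r$ with orthonormal columns,
$\|R(n)-R\|=O(a^{-\varpi})$ for a fixed matrix $R$ such that $A:=R^*R\in\Sp$.

\medskip

As its notation indicates, the limit $\B(2^j)$ in $(A3)$ is understood not to
depend on the choice of the dyadic sequence. All we use is that it is unchanged
when $a(n)$ is replaced with $2a(n)$. Remark \ref{r:reading} shows that no
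strength is lost by this reading. Our proofs do not use the independence of $X$
and $Z$, the bound on $\W_{X,Z}$ in $(A2)$, or the condition on $p$ in $(A4)$.

\section{Main results}\label{s:main}

We begin with the estimator and with the functions that appear in
\eqref{e:intro}.

\begin{definition}
Given weights such that $\sum_jw_j=0$ and $\sum_jjw_j=1$, the \textit{wavelet
eigenvalue regression} estimator is
\begin{equation}\label{e:hhat}
\widehat h_q=\frac12\Big(\sum_{j=j_1}^{j_2}w_j\log_2
\lambda_{p-r+q}\big(\W(a2^j)\big)-1\Big),\qquad q=1,\dots,r .
\end{equation}
\end{definition}

\begin{definition}\label{d:f}
A \textit{block} is a maximal set $\I\subseteq\{1,\dots,r\}$ on which
$q\mapsto h_q$ is constant. For an $r\times r$ matrix $F$, let
$F_\I=(F_{ik})_{i,k\in\I}$. Let $L=U(A)^*$, so that $L$ is lower triangular and
$L^*L=A$. For $B\in\Sp$ and each block $\I$, we define $f_q(B)$, $q\in\I$, to be
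the squared singular values of
\begin{equation}\label{e:f}
L_\I\,U(B)_\I,
\end{equation}
in nondecreasing order. We also write $\Phi=(\log f_1,\dots,\log f_r)^*$ and
$\xi_q(2^j)=f_q(\B(2^j))$.
\end{definition}

Both factors in \eqref{e:f} are triangular with positive diagonal. Hence, each
$f_q$ is positive and continuous on $\Sp$. Proposition \ref{p:expansion} shows
that $\xi_q(2^j)$ is the limit in probability of
$\lambda_{p-r+q}(\W(a2^j))/a^{2h_q+1}$, so the notation agrees with that of Abry
et al.\ (2021b). It also shows that, for a constant $\xi_q(1)>0$,
\begin{equation}\label{e:scaling}
\xi_q(2^j)=2^{j(2h_q+1)}\xi_q(1).
\end{equation}

The next two statements contain Theorems 3.1 and 3.2 of Abry et al.\ (2021b).

\begin{theorem}\label{t:consistency}
Under $(A1-A5)$, $\widehat h_q\stackrel{\bbP}{\to}h_q$ as $n\to\infty$, for
$q=1,\dots,r$.
\end{theorem}

\begin{theorem}\label{t:normality}
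Suppose that $(A1-A5)$ hold and that
\begin{equation}\label{e:simple}
q\ne q'\text{ and }h_q=h_{q'}\quad\Longrightarrow\quad
\xi_q(2^j)\ne\xi_{q'}(2^j),\quad j=j_1,\dots,j_2 .
\end{equation}
In view of \eqref{e:scaling}, this covers the cases
\begin{itemize}
\item[(i)] $-1/2<h_1<\dots<h_r<\infty$;
\item[(ii)] $h_1=\dots=h_r$, with $\xi_1(1),\dots,\xi_r(1)$ pairwise distinct.
\end{itemize}
Then $\Phi$ is differentiable at each $\B(2^j)$. Let $J_j$ be its Jacobian matrix
there, in the coordinates $\vecS$, and put $J=\diag(J_{j_1},\dots,J_{j_2})$ and
$\Sigma_\lambda=J\Sigma_BJ^*$. As $n\to\infty$,
\begin{equation}\label{e:cltlambda}
\bigg(\sqrt{n_{a,j}}\Big(\log
\frac{\lambda_{p-r+q}(\W(a2^j))}{\lambda_{p-r+q}(\E\W(a2^j))}
\Big)_{q=1,\dots,r}\bigg)_{j=j_1,\dots,j_2}
\stackrel{d}{\to}\mathcal N(0,\Sigma_\lambda)
\end{equation}
and
\begin{equation}\label{e:clth}
\sqrt{\frac na}\,\big(\widehat h_q-h_q\big)_{q=1,\dots,r}
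\stackrel{d}{\to}\mathcal N(0,M\Sigma_\lambda M^*),
\end{equation}
where
\begin{equation}\label{e:M}
M=\frac{1}{2\log2}\Big(2^{j_1/2}w_{j_1}I_r,\ \dots,\ 2^{j_2/2}w_{j_2}I_r\Big).
\end{equation}
\end{theorem}

\begin{remark}
In Abry et al.\ (2021b), $\Sigma_\lambda$ is defined as the limiting covariance
in \eqref{e:cltlambda}, so it is the same matrix as ours. The factor $1/2$ in
\eqref{e:M} is present in their computation, though not in their displayed
formula for $M$. Condition \eqref{e:simple} also allows for several repeated
exponents. It is the condition used by Lucas et al.\ (2023) in fixed dimension.
\end{remark}

\begin{remark}
In case $(ii)$, $f_q(B)=\lambda_q(LBL^*)$. In case $(i)$,
$f_q(B)=L_{qq}^2U(B)_{qq}^2$. Write $B_{[q]}=(B_{ik})_{i,k\ge q}$ and
$\det B_{[r+1]}=1$. Since $B_{[q]}=U(B)_{[q]}U(B)_{[q]}^*$, and likewise for $A$,
in case $(i)$ we obtain the closed form
\[
f_q(B)=\frac{\det A_{[q]}}{\det A_{[q+1]}}\cdot
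\frac{\det B_{[q]}}{\det B_{[q+1]}} .
\]
In particular, $J$ and $\Sigma_\lambda$ then do not depend on the coordinates
matrix $P(n)$.
\end{remark}

\begin{remark}\label{r:reading}
Suppose $(A3)$ is granted only along one sequence $a(n)$. Our reading of $(A3)$
serves only to establish \eqref{e:scaling}. Without it, the proofs below give,
unchanged, Theorem \ref{t:consistency} and, under \eqref{e:simple}, the limits
\eqref{e:cltlambda} and \eqref{e:clth}, with the centering $h_q$ replaced by
\begin{equation}\label{e:hdagger}
h_q^\dagger:=\frac12\Big(\sum_{j=j_1}^{j_2}w_j\log_2\xi_q(2^j)-1\Big).
\end{equation}
The conclusions centered at $h_q$ therefore hold if and only if $h_q^\dagger=h_q$
for all $q$. So, the argument establishes them whenever they are true. Example
\ref{ex:oscillating} shows that $h_q^\dagger\ne h_q$ is possible if $\B(2^j)$ is
allowed to depend on the sequence. The original proof relies on
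\eqref{e:scaling} for the same purpose.
\end{remark}

\section{Conclusion and open problems}\label{s:conclusion}

In this paper, we show that the $r$ largest eigenvalues of a wavelet random
matrix can be read off the diagonal blocks of two Cholesky factors, with an error
below the level of statistical fluctuations. The consistency and asymptotic
normality of the wavelet eigenvalue regression then amount to the continuity and
differentiability of one function on $\Sp$.

Two directions are left aside. $(i)$ Expansion \eqref{e:intro} does not require
\eqref{e:simple}. It thus reduces the study of tied limits $\xi_q(2^j)$, raised
in Abry et al.\ (2021b), to that of multiple eigenvalues of a random matrix of
fixed size (cf.\ Eaton and Tyler (1991)). It would be interesting to base tests
for the equality of scaling exponents on this reduction. $(ii)$ Our constants
depend on $r$, and we do not address the regime in which $r$ grows with $n$.

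\appendix

\section{Proofs}\label{s:proofs}

We record that, by \eqref{e:rates},
\begin{equation}\label{e:small}
a\to\infty,\qquad n_{a,j}\to\infty,\qquad \sqrt{n_{a,j}}\;a^{-\varpi}\to0 .
\end{equation}
Hence, by $(A3)$, $\B_a(2^j)\to\B(2^j)$ and
$\Bh_a(2^j)\stackrel{\bbP}{\to}\B(2^j)$. Both theorems follow from the next
proposition.

\begin{proposition}\label{p:expansion}
Under $(A1-A5)$, for $q=1,\dots,r$ and $j=j_1,\dots,j_2$,
\begin{align}
\log\frac{\lambda_{p-r+q}(\W(a2^j))}{a^{2h_q+1}}
&=\log f_q\big(\Bh_a(2^j)\big)+O_\bbP(a^{-\varpi}),\label{e:expW}\\
\log\frac{\lambda_{p-r+q}(\E\W(a2^j))}{a^{2h_q+1}}
&=\log f_q\big(\B_a(2^j)\big)+O(a^{-\varpi}).\label{e:expEW}
\end{align}
In addition, the scaling relation \eqref{e:scaling} holds.
\end{proposition}

\begin{proof}
We drop the arguments $a2^j$ and $2^j$. For a unit vector $\bu\in\bbR^p$, the
number $(\bu^*\W\bu)^{1/2}$ is the Euclidean norm of the vector
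$n_{a,j}^{-1/2}\big(\bu^*D(a2^j,k)\big)_k$. By \eqref{e:linear} and the triangle
inequality,
\[
\big|(\bu^*\W\bu)^{1/2}-(\bu^*P\W_XP^*\bu)^{1/2}\big|
\le(\bu^*\W_Z\bu)^{1/2}\le\|\W_Z\|^{1/2}.
\]
Therefore, by \eqref{e:CF},
\begin{equation}\label{e:noise}
\big|\lambda_i(\W)^{1/2}-\lambda_i(P\W_XP^*)^{1/2}\big|\le\|\W_Z\|^{1/2},
\qquad i=1,\dots,p .
\end{equation}

Let $K\subset\Sp$ be a compact neighborhood of $\B(2^j)$. With probability
tending to 1, $\Bh_a\in K$. On this event, \eqref{e:Bhat} and $(A5)$ give
\[
P\W_XP^*=Q(n)FF^*Q(n)^*,\qquad F=R(n)\Lambda_aU(\Bh_a).
\]
Since $Q(n)$ has orthonormal columns,
$\lambda_{p-r+q}(P\W_XP^*)^{1/2}=\sigma_q(F)$. So, by \eqref{e:noise}, $(A2)$ and
Lemma \ref{l:graded} below,
\[
\frac{\lambda_{p-r+q}(\W)^{1/2}}{a^{h_q+1/2}}
=f_q(\Bh_a)^{1/2}\big(1+O(a^{-\varpi})\big)+O_\bbP\big(a^{-h_q-1/2}\big).
\]
Now, $h_q+1/2\ge2\varpi$, and $f_q$ is bounded away from zero on $K$. Taking
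logarithms yields \eqref{e:expW}.

The number $(\bu^*(\E\W)\bu)^{1/2}$ is the norm $(\E\|\cdot\|^2)^{1/2}$ of the
same random vector. Thus, the triangle inequality for this norm gives
\eqref{e:noise} with $\E\W$, $\E\W_X$ and $\E\W_Z$ in place of $\W$, $\W_X$ and
$\W_Z$. The preceding paragraph, with $\B_a$ in place of $\Bh_a$, then yields
\eqref{e:expEW}.

Finally, \eqref{e:Bhat} gives $\B_a(2^{j+1})=\Lambda_2\B_{2a}(2^j)\Lambda_2$ for
$j_1\le j<j_2$. In the limit, $\B(2^{j+1})=\Lambda_2\B(2^j)\Lambda_2$. By the
uniqueness in \eqref{e:chol}, $U(\B(2^{j+1}))=\Lambda_2U(\B(2^j))$. On the block
containing $q$, $\Lambda_2$ is the scalar $2^{h_q+1/2}$. Hence,
$\xi_q(2^{j+1})=2^{2h_q+1}\xi_q(2^j)$, which is \eqref{e:scaling}.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:consistency}}: Insert \eqref{e:expW} into
\eqref{e:hhat} and subtract \eqref{e:hdagger}. The terms in $\log a$ cancel
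because $\sum_jw_j=0$, and we obtain
\begin{equation}\label{e:error}
\big(\widehat h_q-h_q^\dagger\big)_{q=1,\dots,r}
=\frac1{2\log2}\sum_{j=j_1}^{j_2}w_j
\Big(\Phi\big(\Bh_a(2^j)\big)-\Phi\big(\B(2^j)\big)\Big)+O_\bbP(a^{-\varpi}).
\end{equation}
The right-hand side tends to zero in probability, since $\Phi$ is continuous. By
\eqref{e:scaling} and the two conditions on the weights, $h_q^\dagger=h_q$.
\hfill$\Box$

\bigskip

\noindent{\sc Proof of Theorem \ref{t:normality}}: For each block $\I$, the
numbers $f_q(B)$, $q\in\I$, are the eigenvalues of the symmetric matrix
$(L_\I U(B)_\I)(L_\I U(B)_\I)^*$, which depends smoothly on $B$. By
\eqref{e:simple}, they are simple at $B=\B(2^j)$. So, $\Phi$ is differentiable
there.

By $(A3)$, \eqref{e:small} and the inequality $\beta\ge\varpi$, we have
$\B_a(2^j)-\B(2^j)=o(n_{a,j}^{-1/2})$ and
$\Bh_a(2^j)-\B(2^j)=O_\bbP(n_{a,j}^{-1/2})$. First order expansions of $\Phi$ at
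$\B(2^j)$ thus give
\[
\sqrt{n_{a,j}}\,\Big(\Phi\big(\B_a(2^j)\big)-\Phi\big(\B(2^j)\big)\Big)\to0
\]
and
\[
T_j:=\sqrt{n_{a,j}}\,\Big(\Phi\big(\Bh_a(2^j)\big)-\Phi\big(\B(2^j)\big)\Big)
=J_j\sqrt{n_{a,j}}\ \vecS\big(\Bh_a(2^j)-\B_a(2^j)\big)+o_\bbP(1).
\]
By \eqref{e:cltB}, $T:=(T_j)_{j=j_1,\dots,j_2}\stackrel{d}{\to}
\mathcal N(0,\Sigma_\lambda)$. By \eqref{e:small}, \eqref{e:expW} and
\eqref{e:expEW}, the left-hand side of \eqref{e:cltlambda} is $T+o_\bbP(1)$. By
\eqref{e:small}, \eqref{e:error} and the identities $h_q^\dagger=h_q$ and
$\sqrt{n/a}=2^{j/2}\sqrt{n_{a,j}}$, the left-hand side of \eqref{e:clth} is
$MT+o_\bbP(1)$. This proves both limits. \hfill$\Box$

\section{An auxiliary lemma and an example}

The following deterministic lemma was used in the proof of Proposition
\ref{p:expansion}.

\begin{lemma}\label{l:graded}
Suppose $(A4)$ and $(A5)$ hold, and let $K\subset\Sp$ be compact. Then, uniformly
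in $B\in K$,
\[
\sigma_q\big(R(n)\Lambda_aU(B)\big)
=a^{h_q+1/2}f_q(B)^{1/2}\big(1+O(a^{-\varpi})\big),\qquad q=1,\dots,r .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_a$ and $U=U(B)$. All bounds below are uniform in $B\in K$.
Write $F\simeq G$ if $\sigma_q(F)=\sigma_q(G)(1+O(a^{-\varpi}))$ for every $q$.
For $r\times r$ matrices $E$, $E'$ and an \textit{arbitrary} $r\times r$ matrix
$F$,
\begin{equation}\label{e:replace}
E'=E+O(a^{-\varpi}),\quad E^{-1}=O(1)
\qquad\Longrightarrow\qquad E'F\simeq EF,\quad FE'\simeq FE .
\end{equation}
Indeed, $\|E'F\bu-EF\bu\|\le\|E'-E\|\,\|E^{-1}\|\,\|EF\bu\|$ for every $\bu$. So,
$\|E'F\bu\|=\|EF\bu\|(1+O(a^{-\varpi}))$ uniformly in $\bu$, and \eqref{e:CF}
gives the first relation. The second follows by transposition.

Let $U^\circ$ and $L^\circ$ be the block diagonal matrices with blocks $U_\I$ and
$L_\I$. They commute with $\Lambda$. By compactness, $U$, $U^\circ$ and their
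inverses are bounded. The $(i,k)$ entry of $\Lambda U\Lambda^{-1}$ is
$a^{h_i-h_k}U_{ik}$. It equals $U_{ik}$ if $h_i=h_k$, it is $O(a^{-\varpi})$ if
$h_i<h_k$, and it vanishes if $h_i>h_k$, since then $i>k$. The same applies to
the upper triangular matrix $L^*$. Hence,
\[
\Lambda U\Lambda^{-1}=U^\circ+O(a^{-\varpi}),\qquad
\Lambda^{-1}L\Lambda=L^\circ+O(a^{-\varpi}).
\]
It follows that
\begin{equation}\label{e:chain}
R(n)\Lambda U\simeq R\Lambda U\simeq L\Lambda U
=\Lambda\,(\Lambda^{-1}L\Lambda\,U)\simeq\Lambda\,(L^\circ U)
=(L^\circ\,\Lambda U\Lambda^{-1})\,\Lambda\simeq(L^\circ U^\circ)\,\Lambda .
\end{equation}
In \eqref{e:chain}, the second $\simeq$ is an equality of singular values,
because $R^*R=L^*L$. The other three are instances of \eqref{e:replace}, with
$E=R$, $E=L^\circ U$ and $E=L^\circ U^\circ$, respectively.

The last matrix in \eqref{e:chain} is block diagonal. By Definition \ref{d:f},
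its singular values are the numbers $a^{h_q+1/2}f_q(B)^{1/2}$, $q=1,\dots,r$. For
large $n$, these numbers are nondecreasing in $q$. Within a block this holds by
definition. Across blocks it holds because $a\to\infty$, while each $f_q$ is
bounded away from $0$ and $\infty$ on $K$. This proves the claim.
\end{proof}

The following example supports Remark \ref{r:reading}. It plays no role in the
proofs of the theorems.

\begin{example}\label{ex:oscillating}
Let $r=p=1$, $P=P_H=1$, $Z=0$ and $h_1=-1/4$. Put $c_s=1$ for even $s$ and
$c_s=2$ for odd $s$. For i.i.d.\ standard normal variables $\eta_{s,k}$, define
\[
X(t)=\sum_{s\ge1}\sum_{k\in\bbZ}(2^{s/2}c_s)^{1/2}\,\eta_{s,k}\,g_{s,k}(t),
\qquad t\in\bbZ .
\]
The series converges in $L^2$, because the compact supports and the boundedness
of $\psi$ give $\sum_kg_{s,k}(t)^2=O(2^{-s})$. The sequences $g_{s,k}$ in
\eqref{e:D} are the coordinates of orthonormal wavelets in the orthonormal basis
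$\{\phi(\cdot-\ell)\}_\ell$ of the initial approximation space. Hence, they are
orthonormal in $\ell^2(\bbZ)$, and $D_X(2^s,k)=(2^{s/2}c_s)^{1/2}\eta_{s,k}$.

Let $a(n)$ be the largest power of $4$ not exceeding $n^{9/10}$. Then
$\Bh_a(2^j)$ is $2^{j/2}c_j$ times an average of $n_{a,j}$ independent $\chi^2_1$
variables, and these averages are independent over $j$. So, along this sequence
and for large $n$, $(A1-A5)$ hold with $\B(2^j)=2^{j/2}c_j$, $\beta=1$ and
$\varpi=1/8$. However, for $(j_1,j_2)=(2,3)$ and $(w_2,w_3)=(-1,1)$, we have
$\widehat h_1\stackrel{\bbP}{\to}h_1^\dagger=1/4\ne h_1$. Along the sequence
$2a(n)$, the limit in $(A3)$ is $2^{j/2}c_{j+1}$ instead.
\end{example}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}}
\small

\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2021a), `On
high-dimensional wavelet eigenanalysis', arXiv:2102.05761.

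\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2021b), `Wavelet
eigenvalue regression in high dimensions', arXiv:2108.03770.

\item Abry, P. and Didier, G. (2018a), `Wavelet estimation for operator
fractional Brownian motion', \textit{Bernoulli} \textbf{24}, 895--928.

\item Abry, P. and Didier, G. (2018b), `Wavelet eigenvalue regression for
$n$-variate operator fractional Brownian motion', \textit{Journal of Multivariate
Analysis} \textbf{168}, 75--104.

\item Barthelm\'e, S. and Usevich, K. (2021), `Spectral properties of kernel
matrices in the flat limit', \textit{SIAM Journal on Matrix Analysis and
Applications} \textbf{42}, 17--57.

\item Chen, Y.-C. and Kaul, R.~K. (2026), `Scaling dimensions and two-point
amplitudes from operator covariance matrices', arXiv:2610.24943.

\item Eaton, M.~L. and Tyler, D.~E. (1991), `On Wielandt's inequality and its
application to the asymptotic distribution of the eigenvalues of a random
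symmetric matrix', \textit{Annals of Statistics} \textbf{19}, 260--271.

\item Eisenstat, S.~C. and Ipsen, I.~C.~F. (1995), `Relative perturbation
techniques for singular value problems', \textit{SIAM Journal on Numerical
Analysis} \textbf{32}, 1972--1988.

\item Horn, R.~A. and Johnson, C.~R. (2013), \textit{Matrix Analysis}, 2nd edn,
Cambridge University Press.

\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2023), `Multivariate
selfsimilarity: multiscale eigen-structures for selfsimilarity parameter
estimation', arXiv:2311.03247.

\item Ostrowski, A.~M. (1959), `A quantitative formulation of Sylvester's law of
inertia', \textit{Proceedings of the National Academy of Sciences} \textbf{45},
740--744.

\item Stewart, G.~W. and Zhang, G. (1991), `Eigenvalues of graded matrices and
the condition numbers of a multiple eigenvalue', \textit{Numerische Mathematik}
\textbf{58}, 703--712.

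\item Usevich, K. and Barthelm\'e, S. (2024), `Computing asymptotic eigenvectors
and eigenvalues of perturbed symmetric matrices', arXiv:2407.17047.

\item Wilkinson, J.~H. (1965), `Convergence of the LR, QR, and related
algorithms', \textit{The Computer Journal} \textbf{8}, 77--84.

\end{list}

\end{document}
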